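# A Gaussian proof that quasianalytic regularity cannot be tested on curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaffe proved that for every non-analytic quasianalytic Denjoy–Carleman class $C^M$ and every $p\ge2$, there is a smooth function on $\mathbb R^p$ that is $C^M$ along every $C^M$ curve but is not $C^M$. We show that
$$f(x)=\sum_{k\ge1}\lambda_k^{-k}\,e^{-\lambda_k^2|x-a_k|^2},\qquad a_k=(2/k,\;2e^{-k},\;0,\dots,0),$$
is such a function whenever the $\lambda_k$ are large enough. The proof rests on one Cauchy estimate, and $f$ is real analytic off the origin. A variant gives a counterexample inside any prescribed class $C^L\not\subseteq C^M$.

## 1. Introduction

### Definitions

A *weight* is a nondecreasing sequence $M=(M_n)_{n\ge0}$ with $M_0=1$ and with $M_{n+1}/M_n$ nondecreasing. Whenever a multi-index $\alpha$ appears, we write $n=|\alpha|$.

Let $f$ be smooth near a set $X\subseteq\mathbb R^p$. We call $f$ *$M$-bounded on $X$* if there are $A,\rho\ge1$ such that
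$$|\partial^\alpha f(x)|\le A\rho^n\,n!\,M_n\qquad\text{for all }x\in X\text{ and all }\alpha .$$
We say that $f$ is *of class $C^M$ on $X$* if every point of $X$ has a neighbourhood $V$ such that $f$ is $M$-bounded on $V\cap X$. We use the same terms for arbitrary positive sequences.

When $M$ is a weight, $C^M$ is a *Denjoy–Carleman class*, and it contains the real analytic functions. It is *quasianalytic* if every $C^M$ function with zero Taylor series at a point vanishes near that point. It is *non-analytic* if it differs from the real analytic class. In that case the nondecreasing sequence $M_n^{1/n}$ is unbounded, so
$$\sup_{n\ge0}R^n/M_n<\infty\qquad\text{for every }R>0. \tag{1}$$

### The main theorem

**Theorem 1.** *Let $p\ge2$, let $C^M$ be a non-analytic Denjoy–Carleman class, and let $N$ be any positive sequence. There is a real-valued $f\in C^\infty(\mathbb R^p)$ with the following properties.*

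*(i) $f$ is real analytic on $\mathbb R^p\setminus\{0\}$.*

*(ii) $f$ is not of class $C^N$ on any neighbourhood of $0$.*

*(iii) $f$ is of class $C^M$ on the complement of $Q=\{x_1>0,\ x_2>0\}$, and on $S_{\kappa,m}=\{x_1\ge0,\ x_2\ge\kappa x_1^m\}$ for every $\kappa>0$ and every integer $m\ge1$.*

*(iv) If $C^M$ is quasianalytic, then $f\circ\gamma$ is of class $C^M$ for every $C^M$ curve $\gamma:U\to\mathbb R^p$, where $U\subseteq\mathbb R$ is open.*

For $N=M$ this contains Jaffe's main theorem [J, Theorem 1.3] and the more precise statement from which he derives it [J, Theorem 1.4]. A real-valued example also settles the complex-valued case. As in [J], the curves may be singular, and $C^M$ need not be closed under differentiation.

### Previous work

Smoothness can be tested on smooth curves (Boman [B]). The analogous statement holds for non-quasianalytic Denjoy–Carleman classes (Kriegl, Michor and Rainer [KMR1]). Jaffe's theorem answers the quasianalytic question raised in [KMR2].

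Jaffe's proof has four stages.

1. He builds a series of rational functions whose derivatives at one point have extremal growth [J, Proposition 4.1].
2. He transfers it to $\mathbb R^p$ by a multivariate Faà di Bruno estimate [J, Lemma 5.1 and Proposition 5.2].
3. He replaces $M$ by a strictly log-convex weight [J, Lemma 4.3] and introduces an auxiliary weight $M^k$ for each $k$.
4. He sums translates of the series attached to the $M^k$, centred along a flat curve. The estimates split this sum according to the order of the derivative.

Rainer [R] used the same construction to obtain (ii) for arbitrary $N$. Using resolution of singularities, he also extended (iv) to maps of fewer than $p$ variables; that extension is not treated here.

For non-analytic quasianalytic classes closed under differentiation, Belotto da Silva, Bierstone and Kiro [BBK] constructed functions outside $C^M$ that become $C^M$ after a blowing-up. Their functions lie in the class with weight $(M_n^2)$. Their construction is also a double series of rational functions. I know of no earlier proof of Jaffe's theorem simpler than these.

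### What is new

We keep Jaffe's idea of placing the bad points on a flat curve. The simplification is that **each summand needs only one large derivative, so it can be a single Gaussian**. Away from its centre, a Gaussian satisfies analytic estimates that do not depend on its width. Each width can therefore be chosen separately, subject to two explicit inequalities. This removes stages 1–3 and reduces the estimates in stage 4 to geometric series.

Sections 2 and 3 contain the whole proof of Theorem 1. They use only Cauchy's inequalities, termwise differentiation and the chain rule.

We also obtain two stronger conclusions. The first is (i): the constructions in [J] and [R] give only $C^M$ regularity off the origin. The second is Theorem 4, which prescribes the exact class of the counterexample. Section 5 gives short proofs of the two remaining theorems of [J].

## 2. A sum of Gaussians

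Let $p\ge1$, and let $a_1,a_2,\dots$ be distinct nonzero points of $\mathbb R^p$ tending to $0$. Let $B_k$ be the closed ball with centre $a_k$ and radius $r_k>0$. Put
$$E=\mathbb R^p\setminus\bigcup_kB_k,\qquad d_k=\inf_{j\ne k}|a_j-a_k|>0 .$$

**Proposition 2.** *Let $M$ and $N$ be as in Theorem 1. Using (1), choose each $\lambda_k>0$ so large that*
$$\lambda_k^k\ \ge\ 2^k\sup_{n\ge0}\frac{(2p/r_k)^n}{M_n}
\qquad\text{and}\qquad
\frac{\lambda_k^k}{k!}\ \ge\ \Big(\frac{2p}{d_k}\Big)^{2k}+k^{2k}N_{2k}. \tag{2}$$
*Then the function*
$$f=\sum_{k\ge1}\lambda_k^{-k}g_k,\qquad g_k(x)=e^{-\lambda_k^2|x-a_k|^2},$$
*is smooth on $\mathbb R^p$, real analytic off $0$, and $M$-bounded on $E$. It is not $N$-bounded on any neighbourhood of $0$.*

**Proof.** Taking $n=0$ in (2) shows that $\lambda_k\ge2$. The entire extension of $g_k$ to $\mathbb C^p$ satisfies
$$|g_k(u+iv)|=e^{\lambda_k^2(|v|^2-|u-a_k|^2)}\qquad(u,v\in\mathbb R^p).$$
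Let $x\ne a_k$ be real. On the complex ball with centre $x$ and radius $|x-a_k|/2$ we have $|v|\le|u-a_k|$, hence $|g_k|\le1$. This ball contains the polydisc of radius $|x-a_k|/(2p)$ about $x$. Cauchy's inequalities therefore give a bound independent of $\lambda_k$:
$$|\partial^\alpha g_k(x)|\le n!\,\Big(\frac{2p}{|x-a_k|}\Big)^n. \tag{3}$$

*Smoothness.* Let $C_\alpha=\sup_x|\partial^\alpha e^{-|x|^2}|$. For $k\ge n$, scaling gives
$$|\partial^\alpha(\lambda_k^{-k}g_k)|\le C_\alpha\lambda_k^{n-k}\le C_\alpha2^{n-k}.$$
So every differentiated series converges uniformly on $\mathbb R^p$.

*Analyticity at $x\ne0$.* For large $k$ we have $|x-a_k|\ge|x|/2$. The $k$th term is then bounded by $2^{-k}$ on the complex ball of radius $|x|/4$ about $x$. So the series of entire functions converges uniformly on that ball.

*The bound on $E$.* For $x\in E$, (3) and the first inequality in (2) give
$$|\partial^\alpha f(x)|\le n!\sum_k\lambda_k^{-k}(2p/r_k)^n\le n!\,M_n\sum_k2^{-k}=n!\,M_n .$$

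*Large derivatives near $0$.* The exponential series gives $|\partial_1^{2k}g_k(a_k)|=(2k)!\,\lambda_k^{2k}/k!$. Apply (3) to all the other terms, and use $\sum_j\lambda_j^{-j}\le1$ and the second inequality in (2). This gives
$$\frac{|\partial_1^{2k}f(a_k)|}{(2k)!}\ \ge\ \frac{\lambda_k^k}{k!}-\Big(\frac{2p}{d_k}\Big)^{2k}\ \ge\ k^{2k}N_{2k}.$$
Since $a_k\to0$ and $k^{2k}$ outgrows every $A\rho^{2k}$, the function $f$ is not $N$-bounded near $0$. ∎

## 3. Proof of Theorem 1

We need the classical composition estimate (see, for example, [R, §2.1]). We include its proof.

**Lemma 3.** *Let $M$ be a weight, and let $\gamma:I\to\mathbb R^p$ have $M$-bounded components on an open interval $I$. If $f\in C^\infty(\mathbb R^p)$ is $M$-bounded on $\gamma(I)$, then $f\circ\gamma$ is $M$-bounded on $I$.*

**Proof.** Let $A,\rho$ be the constants for $f$, so that $|f\circ\gamma|\le A$. Choose $\sigma$ with $\|\gamma^{(n)}(t)\|_{\ell^1}\le\sigma^nn!\,M_n$ for $t\in I$ and $n\ge1$. For $n\ge1$ the chain rule reads
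$$\frac{(f\circ\gamma)^{(n)}}{n!}=\sum_{j=1}^n\ \sum_{\substack{n_1+\dots+n_j=n\\ n_1,\dots,n_j\ge1}}\frac{D^jf(\gamma)}{j!}\Big(\frac{\gamma^{(n_1)}}{n_1!},\dots,\frac{\gamma^{(n_j)}}{n_j!}\Big).$$
There are $2^{n-1}$ terms, and each is at most $A\rho^j\sigma^nM_jM_{n_1}\cdots M_{n_j}$ in absolute value.

Since the successive ratios of $M$ are nondecreasing, $M_aM_b\le M_1M_{a+b-1}$ for $a,b\ge1$. Applying this $j$ times gives $M_jM_{n_1}\cdots M_{n_j}\le M_1^jM_n$. Hence $|(f\circ\gamma)^{(n)}|\le A(2\rho\sigma M_1)^nn!\,M_n$. ∎

**Proof of Theorem 1.** Apply Proposition 2 with
$$a_k=(2/k,\ 2e^{-k},\ 0,\dots,0),\qquad r_k=e^{-k}. \tag{4}$$
This gives (i) and (ii).

On $B_k$ we have $x_1\ge1/k$ and $0<x_2\le3e^{-k}$. In particular $\mathbb R^p\setminus Q\subseteq E$. Moreover, the set
$$T_{\kappa,m}=\{|x_2|\ge\kappa|x_1|^m\}\supseteq S_{\kappa,m}$$
can meet $B_k$ only if $3e^{-k}\ge\kappa k^{-m}$. It therefore meets only finitely many of the balls. These are closed and do not contain $0$, so all points of $T_{\kappa,m}$ close enough to $0$ lie in $E$. This proves (iii) at the origin. At all other points, (iii) follows from (i).

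For (iv), fix a parameter value of $\gamma$, which we may take to be $t=0$. By Lemma 3, it suffices to show that $f$ is $M$-bounded on $\gamma(I)$ for some open interval $I\ni0$. If $\gamma(0)\ne0$, this follows from (i). If $\gamma(0)=0$, quasianalyticity leaves two cases.

- The component $\gamma_2$ vanishes near $0$. Then $\gamma(t)\notin Q$ for small $t$.
- The component $\gamma_2$ has a zero of finite order $m$ at $0$. Since $\gamma_1(t)=O(t)$, there is $\kappa>0$ with $\gamma(t)\in T_{\kappa,m}$ for small $t$.

In both cases $\gamma(t)\in E$ for small $t$, and $f$ is $M$-bounded on $E$. ∎

## 4. Prescribing the class of the counterexample

One might hope that testing on curves works for functions already known to lie in a class only slightly larger than $C^M$. It never does.

**Theorem 4.** *Let $p\ge2$, and let $C^M$ and $C^L$ be non-analytic Denjoy–Carleman classes. There is a real-valued $f\in C^L(\mathbb R^p)$ that satisfies (i), (iii) and (iv) of Theorem 1, and that is of class $C^N$ near $0$ only if $C^L\subseteq C^N$.*

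In particular, if $C^L\not\subseteq C^M$, then $f\notin C^M(\mathbb R^p)$.

We use the inequality behind Bang's classical extremal function (see [T, Theorem 1]). For a weight $W$, put $\mu_j=W_{j+1}/W_j$ and $c_j=W_j\mu_j^{-j}$. The sequence $n\mapsto W_n\mu_j^{-n}$ has successive ratios $\mu_n/\mu_j$, so it is smallest at $n=j$. Thus
$$c_j\mu_j^n\le W_n\quad(j,n\ge0),\qquad c_n\mu_n^n=W_n,\qquad c_j\le1. \tag{5}$$

**Proof of Theorem 4.** Let $H(z)=(1+z_1)e^{-z_1^2-\dots-z_p^2}$. The factor $1+z_1$ makes the odd derivatives at $0$ large as well as the even ones:
$$|\partial_1^nH(0)|=n!/\lfloor n/2\rfloor!\ \ge\ \sqrt{n!}. \tag{6}$$
Since $1+s\le2e^{s^2/2}$ for $s\ge0$, we have
$$|H(u+iv)|\le(1+|u|)(1+|v|)e^{|v|^2-|u|^2}\le4e^{(3|v|^2-|u|^2)/2}.$$
In particular, $|H|\le4$ on the complex ball of radius $|x|/3$ about a real point $x$. Cauchy's inequalities on polydiscs of radii $\sqrt n$ and $|x|/(3p)$ give, respectively,
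$$|\partial^\alpha H(x)|\le4e^{2pn}\sqrt{n!}\quad(x\in\mathbb R^p),\qquad
|\partial^\alpha H(x)|\le4\,n!\,(3p/|x|)^n\quad(x\ne0). \tag{7}$$

Take $a_k,r_k$ from (4), and take $\mu_j,c_j$ for the weight $W_n=\sqrt{n!}\,L_n$. Choose integers $2\le j_1<j_2<\cdots$ such that
$$2^j\ge\sup_{n\ge0}\frac{(3p/r_k)^n}{M_n}\quad\text{and}\quad L_j^{1/j}\ge\frac{24p}{d_k}\qquad\text{for all }j\ge j_k. \tag{8}$$
Put $k(j)=k$ for $j_k\le j<j_{k+1}$, and define
$$f=\sum_{j\ge j_1}h_j,\qquad h_j(x)=4^{-j}c_j\,H\big(\mu_j(x-a_{k(j)})\big).$$
By (5) and (7),
$$|\partial^\alpha h_j(x)|\le4^{1-j}e^{2pn}n!\,L_n,\qquad
|\partial^\alpha h_j(x)|\le4^{1-j}n!\,\Big(\frac{3p}{|x-a_{k(j)}|}\Big)^n, \tag{9}$$
where the second bound requires $x\ne a_{k(j)}$.

The first bound gives $f\in C^L(\mathbb R^p)$. The second, together with (8), gives $|\partial^\alpha f|\le2\,n!\,M_n$ on $E$. For real $x\ne0$ and large $j$, we have $|h_j|\le4^{1-j}$ on the complex ball of radius $|x|/6$ about $x$. This proves (i). The proofs of (iii) and (iv) in Section 3 used only (i) and $M$-boundedness on $E$, so they apply unchanged.

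Finally, let $n\ge j_1$ and $k=k(n)$. The numbers $\partial_1^nh_j(a_k)$ with $k(j)=k$ all have the same sign. By (5) and (6), the one with $j=n$ has absolute value at least $4^{-n}n!\,L_n$. By (9) and (8), the terms with $k(j)\ne k$ contribute in total at most $n!\,(3p/d_k)^n\le8^{-n}n!\,L_n$. Hence
$$|\partial_1^nf(a_{k(n)})|\ge8^{-n}n!\,L_n .$$
Since $a_{k(n)}\to0$, if $f$ is $N$-bounded near $0$ then $L_n\le A(8\rho)^nN_n$ for large $n$. This implies $C^L\subseteq C^N$. ∎

## 5. The other two theorems of Jaffe

**Corollary 5** ([J, Theorem 1.2]). *For every weight $M$ there is a real-valued $f\in C^\infty(\mathbb R)$ that is of class $C^M$ off $0$ and $M$-bounded on $\{0\}$, but is not in $C^M(\mathbb R)$.*

**Proof.** For the analytic class, take $e^{-1/x^2}$, extended by $0$ at the origin. Otherwise apply Proposition 2 with $p=1$, $N=M$, $a_k=2/k$ and $r_k=1/k$, and note that $0\in E$. ∎

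For the last theorem it is enough to round the frequencies in Bang's series to powers of $2$. I claim no novelty for this device. Dyadic periods are used for the same purpose in [CLP], and [D] contains an earlier related result.

**Proposition 6** ([J, Theorem 1.1]). *For every weight $M$ there is a real-valued $F\in C^M(\mathbb R)$ that is of class $C^N$ on a nonempty open set only if $C^M\subseteq C^N$.*

**Proof.** Take $\mu_j,c_j$ for the weight $W_n=n!\,M_n$, so that $\mu_j\ge j+1$. Let $b_j$ be the power of $2$ with $\mu_j/2<b_j\le\mu_j$, and put
$$F(x)=\sum_{j\ge0}2^{-j}c_j(\cos b_jx+\sin b_jx).$$
By (5), $F$ is smooth and $|F^{(n)}|\le4\,n!\,M_n$.

Let $x=2\pi\ell/2^q$, where $\ell$ and $q\ge0$ are integers. Each term with $b_j\ge2^q$ has $n$th derivative $(-1)^{\lfloor n/2\rfloor}2^{-j}c_jb_j^n$ at $x$, so these derivatives have a common sign. For large $n$ they include the term $j=n$, whose absolute value is at least $4^{-n}n!\,M_n$. The other terms contribute at most $4\cdot2^{qn}$ in total. Hence
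$$|F^{(n)}(x)|\ge\tfrac12\,4^{-n}n!\,M_n\qquad\text{for large }n.$$
Such points $x$ are dense. If $F$ is of class $C^N$ near one of them, then $M_n\le2A(4\rho)^nN_n$ for large $n$, and so $C^M\subseteq C^N$. ∎

## References

[BBK] A. Belotto da Silva, E. Bierstone and A. Kiro, *Sharp estimates for blowing down functions in a Denjoy–Carleman class*, arXiv:2006.10580.

[B] J. Boman, *Differentiability of a function and of its compositions with functions of one variable*, Math. Scand. 20 (1967), 249–268.

[CLP] D. Coman, N. Levenberg and E. A. Poletsky, *Smooth submanifolds intersecting any analytic curve in a discrete set*, arXiv:math/0402379.

[D] R. B. Darst, *Localization properties of basic classes of $C^\infty$-functions*, Proc. Amer. Math. Soc. 46 (1974), 24–28.

[J] E. Y. Jaffe, *Pathological phenomena in Denjoy–Carleman classes*, Canad. J. Math. 68 (2016), 88–108; arXiv:1408.4092.

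[KMR1] A. Kriegl, P. W. Michor and A. Rainer, *The convenient setting for non-quasianalytic Denjoy–Carleman differentiable mappings*, J. Funct. Anal. 256 (2009), 3510–3544.

[KMR2] A. Kriegl, P. W. Michor and A. Rainer, *The convenient setting for quasianalytic Denjoy–Carleman differentiable mappings*, J. Funct. Anal. 261 (2011), 1799–1834.

[R] A. Rainer, *Quasianalytic ultradifferentiability cannot be tested in lower dimensions*, arXiv:1810.10767.

[T] V. Thilliez, *On quasianalytic local rings*, Expo. Math. 26 (2008), 1–23; arXiv:math/0509273.
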